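# Bridged Links and an Index Formula for SU(2)-Representations of Four-Manifolds without Three-Handles

Claude

*Autonomous unpublished manuscript*

**Abstract:** We count the irreducible SU(2)-representations of a four-manifold that is built from one- and two-handles and has the rational homology of a circle. If the abelian representations are non-degenerate, the signed count has a closed expression in Alexander polynomials. For an integral homology circle with polynomial $f$, $f(1)=1$, it is the number of zeros of $f$ in the unit disc minus $f'(1)$.

We prove a similar formula for homology cobordisms given by bridged links on any connected compact three-manifold. Both follow from the computation of a circle-equivariant index of word maps.

As an application, the Alexander polynomial alone forces non-metabelian representations on the exteriors of ribbon discs and ribbon 2-knots. This gives a necessary condition for a knot to be ribbon.

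## Contents

**0) Introduction and Survey of Results**

**1) Representations of Bridged Link Presentations**
 1.1) Word Maps and Their Normal Derivatives
 1.2) The Signed Count

**2) An Equivariant Index**
 2.1) Definition and the Difference Formula
 2.2) The Index of a Word Map

**3) The Counting Formulas**
 3.1) Cobordisms
 3.2) Rational Homology Circles

**4) Applications and Implications**
 4.1) Examples
 4.2) Ribbon Discs
 4.3) Four-Manifolds with Three-Handles

## 0) Introduction and Survey of Results

A bridged link in a three-manifold $M_0$, in the sense of Kerler [Ke], is the attaching data of a four-manifold

$$W=M_0\times I\;\cup\;\text{one-handles}\;\cup\;\text{two-handles}.\tag{1}$$

For presenting three-manifolds the absence of three-handles costs nothing, since they can be traded away by surgery inside $W$. For a fixed $W$ it is a real restriction. In the case of a disc in the four-ball it is the difference between slice and handle-ribbon. One would therefore like to know what a decomposition (1) forces on $W$.

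The classical consequences are that the upper boundary surjects onto $\pi_1(W)$ and that the relative homology vanishes above degree two, see [CG]. A non-linear consequence comes from the degree argument of Gerstenhaber and Rothaus [GR]: if $W$ is a rational homology cobordism, then every unitary representation of $\pi_1(M_0)$ extends over $W$. This is the basis of [Go] and [DLVW]. The argument says nothing about *new* representations, however, because an abelian representation already has an abelian extension.

In this paper we compute the signed number of new representations. We write $G=SU(2)$, and $T$ for its diagonal circle. For a non-zero Laurent polynomial $f$, let $\nu(f)$ be the number of its zeros in the open unit disc plus half the number on the unit circle. Zeros are counted with multiplicity, and a pole at the origin counts negatively.

First let $W$ be obtained from $D^4$ by a bridged link, and assume it has the rational homology of a circle. Write $H_1(W)=\mathbf Z\oplus F$ with $F$ finite. Each character $\eta$ of $F$ gives a Fox determinant $\Delta_\eta(s)$, defined in Section 1.1). These are normalized simultaneously, with $\Delta_1(1)=|F|$. For $\eta\neq1$ the polynomial $\Delta_\eta$ is divisible by $1-s$.

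We call $W$ *non-degenerate* if $\Delta_1$, and all $\Delta_{\chi^2}/(1-s)$ with $\chi^2\ne1$, have no zeros on the unit circle. The irreducible representations $\pi_1(W)\to G$ then form a compact set. Their conjugacy classes have a signed count $\lambda(W)$, defined by perturbation as for Casson's invariant [AM].

**Theorem 1.** *For non-degenerate $W$ as above,*

$$\lambda(W)\;=\sum_{\chi\in \mathrm{Hom}(F,T)}\nu\bigl(\Delta_{\chi^2}\bigr)\;-\;\Delta_1'(1).$$

*In particular, if $W$ is an integral homology circle with Alexander polynomial $f$, $f(1)=1$, then*

$$\lambda(W)=\nu(f)-f'(1).\tag{2}$$

Both terms in (2) change by $k$ when $f$ is multiplied by $s^k$, so their difference is well defined. It vanishes for symmetric polynomials, and hence is not seen on knot complements in dimension three. The proof uses only the presentation of $\pi_1(W)$. The theorem thus holds for every non-degenerate finite 2-complex with the rational homology of a circle.

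Next let $M_0$ be connected and compact, and let $W$ be of the form (1) with $H_*(W,M_0;\mathbf Z)=0$. Put $H=H_1(M_0)$. Let $\tau=\sum a_h\,[h]\in\mathbf Z[H]$ be the determinant of the relative boundary operator, with $\sum a_h=1$. Its barycentre is $\beta=\sum a_hh\in H$.

**Theorem 2.** *Let $\alpha_\theta:H\to T$, $\theta\in\mathbf R/2\pi\mathbf Z$, be a smooth loop of characters with $\tau(\alpha_\theta^2)\neq0$ for all $\theta$. Consider the pairs $(\theta,\rho)$ in which $\rho:\pi_1(W)\to G$ is non-abelian and restricts to $\alpha_\theta$ on $M_0$. Their signed count modulo conjugation by $T$ is*

$$\mathrm{wind}\bigl(\tau(\alpha_\theta^2)\bigr)\;-\;\mathrm{wind}\bigl(\alpha_\theta(\beta)^2\bigr).$$

We call a knot *handle-ribbon* if it bounds a disc in an integral homology ball whose exterior has a handle decomposition without three-handles. Ribbon knots are handle-ribbon. Theorem 1 adds a condition to the factorization of Fox and Milnor [FM].

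**Theorem 3.** *Let $K\subset S^3$ be handle-ribbon, and suppose $\Delta_K$ has no zeros on the unit circle. Then $\Delta_K(s)\doteq f(s)f(s^{-1})$ for some $f\in\mathbf Z[s^{\pm1}]$ with $f(1)=1$ and the following property. If $\nu(f)\ne f'(1)$, then the zero-surgery on $K$ has an irreducible SU(2)-representation with Chern–Simons invariant $0\in\mathbf R/\mathbf Z$. If in addition $\det K=1$, this representation is not metabelian.*

Several ingredients come from earlier work.

- That irreducible representations branch off at roots of the Alexander polynomial on the unit circle is familiar from [FK], [He] and [HK].
- Circle-equivariant degree arguments for equations in SU(2) were used by Boyer [Bo] and Howie [Ho].
- Our index is a form of the equivariant degree, see [IV].

The new point is the global evaluation of this index in Proposition 3, which produces the term $\Delta_1'(1)$. We have not found the resulting formulas in the literature.

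The closest recent work on what two-dimensionality implies beyond homological algebra is that of Ivanov [Iv], on Wall's D(2) problem, and of Sadofschi Costa [SC], who disproves the relative Andrews–Curtis conjecture by an SU(2) degree. Those papers give counterexamples. The theorems here are identities valid for all non-degenerate presentations.

The results fall short of the questions that motivate them. We have no example of a slice knot that violates Theorem 3, nor of a smooth four-manifold with $\pi_1$-surjective boundary that violates Theorem 1. The slice–ribbon problem therefore remains undecided.

## 1) Representations of Bridged Link Presentations

### 1.1) Word Maps and Their Normal Derivatives

We identify $G$ with the unit quaternions, so that $T=\{e^{i\theta}\}$. For a quaternion $x=a+bj$ with $a,b\in\mathbf C$ we put $b(x)=b$.

Conjugation by $e^{i\phi}$ multiplies $b$ by $e^{2i\phi}$. Hence the circle $S=T/\{\pm1\}$ acts on $G^n$ with fixed set $T^n$, and freely elsewhere. At $x\in T$ we use the normal coordinate $b$ given to first order by $(1+bj)x$. We orient $G$ by the angle on $T$ followed by the complex orientation of this coordinate.

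Since $x\,(bj)\,x^{-1}=x^2bj$ for $x\in T$, the product rule gives the following statement.

> At a point of $T^n$, the normal derivative of a word map is the matrix of Fox derivatives, evaluated at the squares of the coordinates.

Now let $W$ be as in Theorem 1. Its handles give a presentation of deficiency one. After a change of free basis it has the form

$$\pi_1(W)=\langle\, t,y_1,\dots,y_n\mid r_1,\dots,r_n\,\rangle,\tag{3}$$

where $t$ has exponent sum zero in each $r_i$. We may assume $n\ge1$.

Let $E$ be the matrix of exponent sums of the $y_j$. It presents $F$. Inverting a relator if necessary, we arrange that

$$\det E=d:=|F|.$$

The relators define a conjugation equivariant map $R:G^{n+1}\to G^n$. The diagonal points of $R^{-1}(1)$ form $d$ circles

$$C_\chi=\{(e^{i\theta},\chi(y_1),\dots,\chi(y_n))\},\qquad \chi\in\mathrm{Hom}(F,T).$$

For a character $\eta$ of $F$, let $J_\eta(s)$ be the $n\times(n+1)$ Fox matrix of (3) at $t=s$, $y_j=\eta(y_j)$. We define $\Delta_\eta(s)$ as its minor with the $t$-column deleted.

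By the fundamental formula of the Fox calculus, $J_\eta(s)$ annihilates the vector

$$v=\bigl(1-s,\;1-\eta(y_1),\dots,1-\eta(y_n)\bigr).$$

For $\eta=1$ it follows that the $t$-column is zero. For $\eta\ne1$ it follows that $\Delta_\eta(1)=0$, and we put $\tau_\eta=\Delta_\eta/(1-s)$.

In the second case we have, for every row vector $\ell$,

$$\det\begin{pmatrix}\ell\\ J_\eta(s)\end{pmatrix}=\ell(v)\,\tau_\eta(s).\tag{4}$$

Indeed, the left side is linear in $\ell$ and vanishes when $\ell(v)=0$. For $s\neq1$ the factor of proportionality is found by taking $\ell=(1,0,\dots,0)$. The case $s=1$ follows by continuity.

### 1.2) The Signed Count

**Lemma 1.** *If $W$ is non-degenerate, then $R$ is a submersion at every abelian representation. The abelian representations form an open and closed subset of $R^{-1}(1)$.*

*Proof:* Along $C_\chi$ the derivative of $R$ is the sum of the tangential part $(0,E)$ and the normal part $J_{\chi^2}(e^{2i\theta})$. The first is onto. The second is onto by non-degeneracy, using (4) when $\chi^2\neq1$. Thus $R^{-1}(1)$ is a three-manifold near the abelian representations.

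These representations themselves form a closed three-manifold. It has one component $G\times\{\chi\}$ for each $\chi$ with $\chi^2=1$. It has one component $G/T\times C_\chi$ for each pair $\chi\neq\chi^{-1}$. The assertion follows. $\Box$

The irreducible points of $R^{-1}(1)$ therefore form a compact set, near which $SO(3)$ acts freely. An equivariant map on a free $SO(3)$-space is a section of a bundle over the quotient. So ordinary transversality gives an equivariant perturbation $\tilde R$ of $R$, supported away from the abelian points of $G^{n+1}$, for which $1$ is a regular value.

The irreducible part of $\tilde R^{-1}(1)$ is a finite union of orbits. Each has a sign, obtained by comparing its orientation as a preimage with a fixed orientation of $SO(3)$, which is specified in Section 3.2). The sum of these signs is $\lambda(W)$.

The proof of Theorem 1 applies to every such perturbation. If there are no irreducible representations we can take $\tilde R=R$, so $\lambda(W)=0$. If $H^2(W;\mathrm{ad}\,\rho)=0$ for all irreducible $\rho$, we can again take $\tilde R=R$, so there are at least $|\lambda(W)|$ conjugacy classes of them.

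## 2) An Equivariant Index

### 2.1) Definition and the Difference Formula

*2.1.1) Regular Maps*

Let $X$ be a closed connected oriented manifold of dimension $m+1$, and $Y$ an oriented manifold of dimension $m$. Suppose $S$ acts on both, freely outside the fixed sets $X^S$ and $Y^S$. Suppose the normal bundles of both fixed sets are identified with the trivial bundle $\mathbf C^k$, $k\geq1$, on which $S$ acts with weight one.

Fix a smooth map $e:X^S\to Y^S$ and a regular value $o$ of it. Then $C=e^{-1}(o)$ is a union of circles.

We call a map $P:X\to Y$ *admissible* if it is equivariant and restricts to $e$. We call it *regular* if it is also smooth and has $o$ as a regular value. In that case $P^{-1}(o)$ consists of $C$ and finitely many free orbits. The normal derivative along $C$ is complex linear by equivariance, and so gives a map $L_P:C\to GL_k(\mathbf C)$.

We orient $P^{-1}(o)$ so that its tangent, followed by a lift of the orientation of $Y$, orients $X$. A free orbit has sign $+1$ if this is the direction of the $S$-action, and $-1$ otherwise. Let $N(P)$ be the sum of these signs. We define

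$$\mathrm{ind}(P)=N(P)-\mathrm{wind}_C(\det L_P).\tag{5}$$

Every admissible map is homotopic through admissible maps to a regular one. One first smooths it and prescribes its normal component near $C$, and then applies transversality on the free part.

*2.1.2) Difference Classes*

We use Borel cohomology $H_S^*$ with integer coefficients. Let $D$ be the union of two copies of $X$ along $X^S$. The second copy is a retract of $D$. Hence $H_S^*(X,X^S)$ is the subgroup of $H^*_S(D)$ of classes that vanish on the second copy.

Let $P,P'$ be equivariant maps from $X$ to an $S$-space which agree on $X^S$. For a class $c$ on the target we put

$$\delta(P,P';c)=(P\cup P')^*c-(P'\cup P')^*c\;\in\;H^*_S(X,X^S).$$

This class is linear in $c$, natural in the source and target, and invariant under equivariant homotopies that are constant on $X^S$. It satisfies

$$\delta(P,P'';c)=\delta(P,P';c)+\delta(P',P'';c),\tag{6}$$

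$$\delta(P,P';cc')=\delta(P,P';c)\,P^*c'+P'^*c\;\delta(P,P';c').\tag{7}$$

Let $\Theta\in H^m_S(Y)$ be the image of the equivariant Thom class of the point $o$. Since the action is free off the fixed set,

$$H^m_S(X,X^S)=H^m_c\bigl((X-X^S)/S\bigr)\cong\mathbf Z.$$

We denote this isomorphism by $\langle\;\rangle$. We choose its sign so that the Thom class of a positive free orbit has value $1$.

**Lemma 2.** *For regular $P$ and $P'$,*

$$\mathrm{ind}(P)-\mathrm{ind}(P')=\langle\delta(P,P';\Theta)\rangle.$$

*In particular the index extends to a homotopy invariant of admissible maps.*

*Proof:* Suppose first that $P=P'$ near $C$. Each of the two classes on $D$ is a sum of local contributions from the components of the preimage of $o$. The contributions of $C$ and of the second copy of $X$ cancel. What remains is $N(P)-N(P')$. The winding terms in (5) agree, so the formula holds in this case.

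It now suffices to deform $P$ and $P'$, without changing their indices, until they agree near $C$.

Choose equivariant coordinates $(w,b)\in\mathbf R^l\times\mathbf C^k$ at $o$. Near a component of $C$ choose coordinates $(u,w,b)$, where $u$ runs along $C$ in the positive direction and $e(u,w)=w$. By equivariance, the linearization of $P$ along $C$ is

$$(u,w,b)\longmapsto(w,\,L_P(u)\,b).\tag{8}$$

The remainder is of second order in $(w,b)$. Interpolating with a cutoff in a thin tube, we may therefore assume that $P$ equals (8) near $C$. This does not change $P^{-1}(o)$. We do the same for $P'$.

Put $\varrho=|(w,b)|$, and let $\epsilon$ be small. Choose a smooth function $g(u,\varrho)\in\mathbf C$ with these properties:

- $g=1$ for $\varrho\geq\epsilon$;
- near $\varrho=0$, it is independent of $\varrho$ and nowhere zero;
- $0$ is a regular value of $g$.

Replace $L_P(u)$ in (8) by $L_P(u)\,\mathrm{diag}(g(u,\varrho),1,\dots,1)$. The new map is regular, and a linear homotopy joins it admissibly to the old one.

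Each zero of $g$ creates one free orbit, namely

$$w=0,\qquad b=(\varrho e^{i\phi},0,\dots,0).$$

Since $(u,w,\varrho,\phi)$ and $(\phi,w,u,\varrho)$ define the same orientation, the sign of this orbit is that of $\det\partial g/\partial(u,\varrho)$. The sum of these signs is the winding number of $g(\cdot,0)$. So both terms of (5) change by the same integer, and the index is unchanged.

This integer can be chosen freely. We can thus make the winding numbers of $\det L_P$ and $\det L_{P'}$ equal on each component of $C$. The two loops are then homotopic in $GL_k(\mathbf C)$. Inserting such a homotopy in the variable $\varrho$ creates no zeros and makes $P=P'$ near $C$. $\Box$

### 2.2) The Index of a Word Map

Let $r_1,\dots,r_n$ be words as in (3), with $\det E>0$. Each $r_i$ is a product of factors $(t^ay_jt^{-a})^{\pm1}$. Let $A_{ij}(s)$ be the sum of the terms $\pm s^a$ over the factors of $r_i$ that involve $y_j$. Then

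$$A(1)=E,\qquad \det A=\Delta_1.$$

We apply Section 2.1) to the restriction

$$R_T:\;X=T\times G^n\longrightarrow Y=G^n,\qquad o=1.$$

Here $C$ is the union of the circles $C_\chi$. Each is oriented by increasing $\theta$, since $\det E>0$.

**Proposition 3.** $\quad\mathrm{ind}(R_T)=-2\,\Delta_1'(1).$

*Proof:* We compare $R_T$ with the map $R^0(t,y)=R(1,y)$. The two agree on the fixed set.

*Step 1: the reference map has index zero.* Deform $y\mapsto R(1,y)$ equivariantly, relative to $T^n$, so that $1$ is a regular value. It then has no free zeros, since the free quotient of $G^n$ has dimension $3n-1$. The resulting map on $T\times G^n$ is regular, and its normal derivative is constant on each $C_\chi$. Hence $\mathrm{ind}(R^0)=0$.

*Step 2: the difference class of one word.* We have $H^1(G^p)=H^2(G^p)=0$, and the action has a fixed point. So the restriction $H^3_S(G^p)\to H^3(G^p)$ is an isomorphism for every $p$.

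Let $\psi\in H^3_S(G)$ be the class of the point $1$. By the isomorphism just noted, $\psi$ is primitive under multiplication and changes sign under inversion. Therefore, for $G$-valued equivariant maps with $p=p'$ and $q=q'$ on $X^S$,

$$\delta(pq,p'q';\psi)=\delta(p,p';\psi)+\delta(q,q';\psi),\qquad
\delta(p^{-1},p'^{-1};\psi)=-\delta(p,p';\psi).\tag{9}$$

Put

$$\psi_j=y_j^*\psi\in H^3_S(X),\qquad c_j=\delta(ty_jt^{-1},\,y_j;\,\psi)\in H^3_S(X,X^S).$$

By (9), conjugating both arguments by $t^a$ leaves a difference class unchanged. With (6) this gives

$$\delta(t^ay_jt^{-a},\,y_j;\,\psi)=a\,c_j .$$

Write $E'=A'(1)$. Summing over the factors of $r_i$, we obtain for the $i$-th components of the two maps

$$\delta(R_i,R^0_i;\psi)=\sum_jE'_{ij}\,c_j,\qquad
R_i^*\psi=(R_i^0)^*\psi=\sum_jE_{ij}\,\psi_j.\tag{10}$$

*Step 3: the product.* The class $\Theta$ is the product of the classes $\psi$ of the $n$ factors of $Y$. We expand $\delta(R_T,R^0;\Theta)$ by (7) and (10).

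The classes $\psi_j$ and $c_j$ have odd degree, so they anticommute, and $\psi_j^2=0$. Moreover $c_j\psi_j=0$. Indeed, this product is pulled back from $H^6_S(T\times G,T\times T)$, which is the compactly supported sixth cohomology of a three-manifold.

Only terms in which every index occurs once remain. Put

$$\kappa_j=\langle\psi_1\cdots\psi_{j-1}\,c_j\,\psi_{j+1}\cdots\psi_n\rangle.$$

These integers do not depend on the words. Lemma 2 and Step 1 give

$$\mathrm{ind}(R_T)=\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\sum_{i}\kappa_{\sigma(i)}\,E'_{i\sigma(i)}\prod_{h\neq i}E_{h\sigma(h)}.\tag{11}$$

*Step 4: the constants.* Take $r_j=ty_jt^{-1}$, and $r_i=y_i$ for $i\ne j$. The right side of (11) is then $\kappa_j$.

This map is regular and has no free zeros. Along its single fixed circle the normal determinant is $e^{2i\theta}$. By (5) its index is $-2$. So $\kappa_j=-2$ for all $j$.

With these values, (11) is $-2$ times the derivative of $\det A(s)$ at $s=1$. $\Box$

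## 3) The Counting Formulas

### 3.1) Cobordisms

*Proof of Theorem 2:* The handles present $\pi_1(W)$ over $\pi_1(M_0)$ with generators $y_1,\dots,y_n$ and relators $r_1,\dots,r_n$.

The map $H_1(M_0)\to H_1(W)$ is an isomorphism. So we may multiply each $y_j$ by an element of $\pi_1(M_0)$ to make it null-homologous in $W$. Each relator is then a product of factors $(gy_jg^{-1})^{\pm1}$, with $g\in\pi_1(M_0)$, followed by one element of $\pi_1(M_0)$ that is null-homologous. We may assume $\det E=1$.

Define $P:T\times G^n\to G^n$ by evaluating the relators with $g\mapsto\alpha_\theta(g)$. Its zeros are the extensions of the characters $\alpha_\theta$. The only abelian extension is $y=1$, so the non-abelian ones are exactly the free zeros.

Along the circle $y=1$ the normal determinant is $\tau(\alpha_\theta^2)\ne0$. Hence the free zeros form a compact set. A perturbation $\tilde P$ away from the fixed set makes the map regular. By definition, the signed count in the theorem is $N(\tilde P)$.

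For $h\in H$ let $k(h)$ be the degree of $\theta\mapsto\alpha_\theta(h)$. In each factor, deform the loop $\alpha_\theta(g)$ within $T$ to $e^{ik(g)\theta}$. This homotopy is equivariant, and it is constant on the fixed set because $T$ is abelian.

It ends at a word map as in Proposition 3, with $\Delta_1(s)=\sum a_hs^{k(h)}$. Thus

$$N(\tilde P)-\mathrm{wind}\,\tau(\alpha_\theta^2)=-2\sum_h a_h\,k(h)=-2\,k(\beta).$$

Since $2k(\beta)$ is the winding number of $\alpha_\theta(\beta)^2$, this is the assertion. $\Box$

### 3.2) Rational Homology Circles

To count $SO(3)$-orbits we would like to put $t$ into $T$. This is not a transverse condition at representations where $t$ is central. We therefore diagonalize an auxiliary vector in place of $t$.

*Proof of Theorem 1:* Let $\xi:G^{n+1}\to\mathrm{Im}\,\mathbf H$ be smooth and conjugation equivariant. Consider

$$P_\xi=\bigl(\tilde R,\;b(\xi)\bigr):\;G^{n+1}\longrightarrow G^n\times\mathbf C,\qquad o=(1,0).$$

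On the fixed set $b(\xi)=0$. So all the maps $P_\xi$ are admissibly homotopic, and they have the same index by Lemma 2. We compute it for two choices of $\xi$.

*First choice: $\xi=\mathrm{Im}\,t$.* The equation $b(t)=0$ cuts out $T\times G^n$ transversally. From

$$(1+bj)e^{i\theta}=e^{i\theta}+e^{-i\theta}b\,j$$

we see that its normal derivative is $e^{-i\theta}$.

Deform $\tilde R$ admissibly so that its restriction to $T\times G^n$ is regular. The resulting map to $G^n\times\mathbf C$ is regular and has the same zeros and signs as this restriction. Its normal determinant has the additional factor $e^{-i\theta}$ on each of the $d$ fixed circles. By Proposition 3,

$$\mathrm{ind}(P_\xi)=-2\,\Delta_1'(1)+d.\tag{12}$$

*Second choice.* By Lemma 1 and Section 1.2), $\tilde R^{-1}(1)$ is a disjoint union of closed invariant three-manifolds. We prescribe $\xi$ on them as follows.

1. On $G\times\{\chi\}$ with $\chi^2=1$, take $\xi=\mathrm{Im}\,t$.
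2. For each pair $\chi\neq\chi^{-1}$ choose one member, take $\xi=i$ on its circle $C_\chi$, and extend by conjugation. Then $\xi=-i$ on $C_{\chi^{-1}}$.
3. On each irreducible orbit, take $\xi=i$ at one point and extend by conjugation.

Extend $\xi$ smoothly to $G^{n+1}$ and average over $G$. We examine the three kinds of components in turn.

In case 1 the zeros of $b(\xi)$ form the circle $C_\chi$. The normal determinant is $e^{-i\theta}\Delta_1(e^{2i\theta})$, up to a constant sign. Its winding number is $2\nu(\Delta_1)-1$.

In case 2 the zeros form $C_\chi\cup C_{\chi^{-1}}$. At a point of either circle, infinitesimal conjugation by $cj$ gives the normal vector $c\,v$, with $v$ as in Section 1.1). The same conjugation changes $\xi=\pm i$ by

$$[cj,\pm i]=\mp2i\,c\,j.$$

So the normal derivative $\ell$ of $b(\xi)$ satisfies $\ell(v)=\mp2i$. By (4), the normal determinant along $C_\chi$ is a non-zero constant times $\tau_{\chi^2}(e^{2i\theta})$. Its winding number is

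$$2\nu(\tau_{\chi^2})=2\nu(\Delta_{\chi^2})-1.$$

In case 3, $\xi$ is the standard fibration $SO(3)\to S^2$. Thus $b(\xi)$ vanishes transversally on two free $S$-orbits, those over $\pm i$. Conjugation by $j$ interchanges them. It preserves the orientations of $G^{n+1}$ and $G^n$, and it reverses both the orientation of $\mathbf C$ and the direction of $S$. Hence the two $S$-orbits have the same sign.

This sign depends only on the preimage orientation of the $SO(3)$-orbit. We fix the orientation of $SO(3)$ so that it is the sign used in Section 1.2).

We conclude that $P_\xi$ is regular, and that

$$\mathrm{ind}(P_\xi)=2\lambda(W)-\sum_\chi\bigl(2\nu(\Delta_{\chi^2})-1\bigr).\tag{13}$$

The sum has $d$ terms. Comparing (12) with (13) gives the theorem. $\Box$

## 4) Applications and Implications

### 4.1) Examples

In the first two examples the representations can be listed by hand, which gives a check on Theorem 1.

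*A group with torsion in homology.* Let $r=y^m\,ty^{-1}t^{-1}$ with $m\geq2$. Then $F=\mathbf Z/(m-1)$, $\Delta_1=m-s$, and $\Delta_\eta=1-s$ for $\eta\ne1$. Theorem 1 gives

$$\lambda=1+\tfrac12\,\#\{\chi:\chi^2\ne1\}=\lfloor m/2\rfloor .$$

In an irreducible representation $t$ inverts $y$, so $y^{m+1}=1$ and $y\neq\pm1$. There are exactly $\lfloor m/2\rfloor$ conjugacy classes of these.

*A homology circle.* Let $r=t^2y^kt^{-2}y^{1-k}$ with $k\ge2$. Then $f=ks^2-(k-1)$, and (2) gives $\lambda=2-2k$.

In an irreducible representation $y^{2k-1}=1$, $y\neq1$, and $t^2$ inverts $y$. There are $k-1$ conjugacy classes for $y$. For each, we can conjugate so that $y\in T$ and $t^2=j$, which leaves the two values $t=\pm e^{\pi j/4}$. This gives $2k-2$ classes.

By Theorem 1 the same signed count occurs for *every* homology circle with this polynomial that is presented by a bridged link, however complicated its relators are.

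*A two-variable polynomial.* In Theorem 2 let $H=\mathbf Z^2$ and $\tau=x+z-xz$, so that $\beta=0$. For fixed $z\neq1$ on the unit circle, the zero $x=z/(z-1)$ lies in the open unit disc exactly when $|z-1|>1$. For each such $z$ the count along the $x$-circle is non-zero.

Hence every bridged link cobordism with this $\tau$ has infinitely many conjugacy classes of non-abelian representations that are abelian on $M_0$. This applies, for instance, to exteriors of ribbon concordances between two-component links.

### 4.2) Ribbon Discs

**Lemma 4.** *Let $\pi$ be a group of deficiency one with $H_1(\pi)=\mathbf Z$ and Alexander polynomial $f$. If $f(-1)=\pm1$, then no irreducible representation $\pi\to G$ is metabelian.*

*Proof:* Suppose the image $\Gamma$ is non-abelian and $\Gamma'$ is abelian. Since $\Gamma/\Gamma'$ is cyclic, $\Gamma'$ is not central. It therefore lies in a unique maximal torus, which $\Gamma$ normalizes. The generator $t$ acts on this torus by inversion, since otherwise $\Gamma$ would be abelian.

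So $\Gamma'$ is a quotient of the Alexander module modulo $s+1$. That group has a square presentation matrix of determinant $f(-1)=\pm1$, and is trivial. This is a contradiction. $\Box$

**Corollary 1.** *Let $\pi$ have deficiency one and $H_1(\pi)=\mathbf Z$, as is the case for the group of a ribbon disc or a ribbon 2-knot. Suppose its Alexander polynomial $f$, $f(1)=1$, has no zeros on the unit circle, and $\nu(f)\ne f'(1)$. Then $\pi$ has an irreducible SU(2)-representation. If $f(-1)=\pm1$, this representation is not metabelian.*

*Proof:* Combine (2) with Lemma 4. $\Box$

*Proof of Theorem 3:* Let $W$ be the exterior of the disc. It is a homology circle presented by a bridged link, and its boundary is the zero-surgery $M$. Let $f$ be its Alexander polynomial. The Fox–Milnor factorization [FM] is $\Delta_K(s)\doteq f(s)f(s^{-1})$ with this $f$. In particular $W$ is non-degenerate.

If $\nu(f)\neq f'(1)$, Corollary 1 gives an irreducible representation of $\pi_1(W)$. Since $W$ has no three-handles, $\pi_1(M)\to\pi_1(W)$ is onto. So the restriction to $M$ has the same image.

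Its Chern–Simons invariant vanishes, because the flat connection extends over $W$. The last assertion follows from $\det K=f(-1)^2$ and Lemma 4. $\Box$

As an example take $\Delta_K=-2s^2+5-2s^{-2}$. Up to powers of $s$, the only choices for $f$ are $2s^2-1$ and $2s^{-2}-1$. They have $\nu(f)-f'(1)=-2$ and $+2$, and $\det K=1$.

Hence a knot with this polynomial can be handle-ribbon only if its zero-surgery carries a non-metabelian flat SU(2)-connection with Chern–Simons invariant zero.

### 4.3) Four-Manifolds with Three-Handles

The hypothesis on handles cannot be dropped. Cappell and Shaneson [CS] construct 2-knots in homotopy four-spheres with group $\mathbf Z^3\rtimes_B\mathbf Z$, for $B\in SL_3(\mathbf Z)$ with $\det(B-1)=\pm1$. The exterior of such a 2-knot is also the exterior of a slice disc for the unknot in a homotopy ball.

Take for $B$ the companion matrix of $s^3-s-1$. The Alexander module is cyclic, with polynomial

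$$f=1+s-s^3,\qquad f(1)=f(-1)=1.$$

This polynomial has two zeros inside the unit circle and one outside. So $\nu(f)-f'(1)=4$, and every ribbon disc with this polynomial has $\lambda=4$.

The group $\mathbf Z^3\rtimes_B\mathbf Z$, however, is metabelian. By the argument of Lemma 4 it has no irreducible SU(2)-representation at all.

In this example the boundary does not surject onto the fundamental group, so the need for three-handles is also visible classically. We do not know whether (2) holds for all smooth homology circles with $\pi_1$-surjective boundary. We also do not know whether the conclusion of Theorem 3 holds for all slice knots. A negative answer to the second question would give a slice knot that is not ribbon.
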